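\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\eSF}{\mathsf{eSF}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\wh}{\widehat}

\title{Formula Proofs over Skew Fields:\\
Rational Identities Are Easy, the Inversion Principle Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can every true algebraic identity be derived quickly from the axioms, and does
it matter whether the intermediate expressions are formulas or circuits? These
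are the basic questions about the arithmetic proofs of Hrube\v s and Tzameret.
The standard candidate for separating formulas from circuits in proofs is the
\emph{inversion principle} $BA=I\to AB=I$ for $n\times n$ matrices, proposed by
Cook and Rackoff.

We answer both questions for skew fields, that is, for non-commutative
arithmetic with division. Over any ground field:
\begin{itemize}
\item every proof of the inversion principle from the skew field axioms
contains a formula of size $2^{\lfloor n/2\rfloor-1}$ or more, although with
circuits there are proofs of polynomial size;
\item every identity between non-commutative rational formulas has an
equational proof of polynomial size that uses formulas only.
\end{itemize}
Polynomial-size proofs were previously known for division-free non-commutative
formulas. With division, the natural proof of an identity needs the inversion
principle, which the first result shows to be hard. We show that it needs the
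principle only for matrices with $O(\log s)$ non-zero diagonals below the main
one, where $s$ is the size of the identity, and that this case has short proofs.
The commutative versions of both questions remain open.
\end{abstract}

\section{Introduction}

\subsection{The proof complexity of algebraic identities}

Hrube\v s and Tzameret \cite{HT09,HT15} introduced proof systems in which
equations between arithmetic expressions are derived from the ring axioms,
possibly with division. The expressions may be formulas or circuits. The two
resulting systems are the algebraic counterparts of Frege and Extended Frege,
and they raise the same two questions.

The first is whether all true identities have polynomial-size proofs. A positive
answer is stronger than an efficient identity test, since an algorithm may rely
on any mathematics, while a proof has to reach the identity by local rewriting.

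The second is whether circuits give superpolynomially shorter proofs than
formulas. The best known candidate is the inversion principle, which says that a
one-sided inverse of a square matrix is a two-sided inverse. Cook and Rackoff
proposed it as a way to separate Frege from Extended Frege; see
\cite{SC04,HT15}, and \cite{BBP95} for related candidates. Gaussian elimination
proves it with polynomial-size circuits. Determinants prove it with formulas of
size $n^{O(\log n)}$ \cite{HT15}. No superpolynomial lower bound is known for
unrestricted formulas.

\subsection{Non-commutative computation with division}

Formulas are much better understood when the variables do not commute. Nisan
\cite{Nis91} proved exponential lower bounds for division-free formulas, and Raz
and Shpilka \cite{RS05} gave a deterministic polynomial-time identity test. The
proof complexity of this case is now settled too. Li, Tzameret and Wang
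\cite{LTW18} turned the Raz--Shpilka test into Frege proofs of quasi-polynomial
size, and Liu \cite{Liu26} obtained equational proofs of polynomial size.

Division changes the picture. Formulas with inverse gates compute elements of
the \emph{free skew field} \cite{Ami66,Coh95}. These have no representation as a
single fraction in general, and nested inverses can cancel in unexpected ways,
as in Hua's identity
\[
 (x+xy^{-1}x)^{-1}+(x+y)^{-1}=x^{-1}.
\]
Hrube\v s and Wigderson \cite{HW15} began the complexity theory of this model.
They proved an exponential formula lower bound for the entries of the inverse of
a matrix, and they reduced identity testing to computing non-commutative rank.
The latter was then shown to be in polynomial time \cite{GGOW20,IQS18}. To our
knowledge, the size of \emph{proofs} in this model has not been determined
before, for identities or for the inversion principle.

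\subsection{Overview of results and proofs}

\subsubsection{Sketch}

We answer the two questions above over skew fields. Circuits are exponentially
stronger than formulas on the inversion principle. On identities they give at
most a polynomial advantage, because formula proofs of polynomial size always
exist. The questions were originally asked with commutative multiplication, and
we do not resolve them in that form.

\subsubsection{Some preliminaries: rational formulas and their proofs}

Fix a field $\F$. A \emph{rational formula}, or just a \emph{formula}, is an
ordered tree whose leaves are variables or elements of $\F$, and whose other
nodes are binary gates $+,\times$ or unary gates $(\cdot)^{-1}$. Its
\emph{size} $|F|$ is its number of nodes. Let $\D$ be the free skew field over
$\F$ on the variables. A formula $F$ is \emph{defined} if, when it is evaluated
in $\D$, no inverse gate receives $0$. Its value is then denoted $\wh F$. A
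\emph{rational identity} is an equation $F=G$ between defined formulas with
$\wh F=\wh G$.

We use the following systems, described fully in Section~\ref{sec:systems}.
\begin{itemize}
\item $\Eq$ derives rational identities. It is the formula version of the
system with division in \cite{HT15}, without commutativity of multiplication.
\item $\SF$ derives statements that hold in all skew fields. It is a Frege
system whose atoms are equations between formulas, so it can distinguish cases
according to whether a pivot vanishes.
\item $\eSF$ is $\SF$ with abbreviations for formulas. In effect it operates
with circuits.
\end{itemize}

\subsubsection{The inversion principle separates formulas from circuits}

Let $A$ and $B$ be an $n\times m$ and an $m\times n$ matrix of distinct
variables. For $m=n$, let $\Inv_n$ be the statement $BA=I_n\to AB=I_n$. For
$m>n$, let $\Rank_{m,n}$ be the \emph{rank principle} $\neg(BA=I_m)$. Both are
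true in every skew field.

\begin{theorem}[First main theorem]\label{thm:first}
Let $\F$ be any field and let $m>n\ge2$.
\begin{enumerate}
\item[(i)] Every $\SF$ proof of $\Inv_n$ or of $\Rank_{m,n}$ contains a rational
formula of size at least $2^{\lfloor n/2\rfloor-1}$.
\item[(ii)] $\Inv_n$ and $\Rank_{m,n}$ have $\eSF$ proofs of size $n^{O(1)}$ and
$m^{O(1)}$, respectively.
\end{enumerate}
\end{theorem}

\begin{note}
The lower bound does not depend on the number of lines or on the propositional
rules, and it does not weaken as $m$ grows. Compared with the $n^{O(\log n)}$
upper bound of \cite{HT15}, it shows that commutativity gives a superpolynomial
speed-up for formula proofs, even for a statement that is true without it.
\end{note}

The formula lower bound for matrix inversion does not directly imply (i). The
inverse of $A$ is already present, as the matrix of variables $B$, so there is
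no evident hard function to extract from a proof. We construct a model instead.
It is a ring in which the principle fails, but in which the value of every small
formula is zero or invertible. The ring is obtained by repeatedly inverting all
non-zero elements, and a theorem of Gerasimov and Malcolmson shows that about
$n/2$ rounds can be performed without collapse. A balancing argument shows that
a formula of size $s$ uses only about $\log_2 s$ rounds.

\subsubsection{Rational identities have short formula proofs}

\begin{theorem}[Second main theorem]\label{thm:second}
There is a constant $c$ such that, over every field $\F$, every rational
identity $F=G$ has an $\Eq$ proof of size at most $(|F|+|G|)^c$. If $\F$ is $\Q$
or a fixed finite field, such a proof can be found in deterministic polynomial
time.
\end{theorem}

The inversion principle is already hidden in very small identities. Consider
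$y(xy)^{-1}x=1$. It does not follow from the ring axioms and the invertibility
of $xy$, since there are operators with $xy=1\ne yx$. A proof has to invert
something that the identity does not invert, such as the factor $x$. In a
general identity the corresponding factor is a large matrix. Treating it by
Gaussian elimination produces formulas of exponential size, and
Theorem~\ref{thm:first} indicates that some special property of the matrix has
to be used. The proof has four steps.

\smallskip
\textbf{Step 1: linearization.} We express a formula of size $s$ as a linear
system with a $2s\times2s$ matrix $N$, whose entries have degree at most one. We
give a left inverse of $N$ by small formulas, and prove in $\Eq$ that it is one.

\smallskip
\textbf{Step 2: the witness.} If the formula computes zero, a theorem of Cohn
provides a subspace of $\F^{2s}$ that certifies this. We hand a basis of it to
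the proof as constants. The restriction of $N$ to the subspace is a square
matrix $A$ with a provable left inverse $B$, and the identity follows once
$AB=I$ is proved.

\smallskip
\textbf{Step 3: the restriction is almost triangular.} Because $N$ comes from a
tree, a suitable order of its unknowns makes it almost triangular. We have no
control over the subspace, but a submodularity argument shows that the property
passes to $A$. Call a matrix \emph{$k$-Hessenberg} if its $(p,q)$ entry is $0$
whenever $p>q+k$. In suitable bases, $A$ is $O(\log s)$-Hessenberg.

\smallskip
\textbf{Step 4: the inversion principle for Hessenberg matrices.} The last step
is the following statement, which we consider the main technical point.

\begin{theorem}\label{thm:hess}
Let $A,B$ be $m\times m$ matrices of defined formulas of size at most $t$, such
that $\wh B\wh A=I$ and $A$ is $k$-Hessenberg. Then $AB=I$ has an $\Eq$
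derivation from the equations $BA=I$ of size $(2^kmt)^{O(1)}$.
\end{theorem}

We process the columns of $A$ one at a time, and maintain a factorization with
at most $k$ terms of the part of the space that is not yet covered. Updating the
factorization makes its formulas larger, and $m$ updates would make them
exponentially large. So after each update we replace the factorization by one
built directly from $A$ and $B$. The old factorization is used only to prove
that the new one is correct.

\subsection{Comparison with previous work}

The closest results to Theorem~\ref{thm:second} are those of Li, Tzameret and
Wang \cite{LTW18} and of Liu \cite{Liu26}. Liu's theorem is the division-free
case, with explicit exponents and depth bounds that we do not attempt to match.
We use a technique of \cite{LTW18}: the linear-algebraic certificate of an
identity test is supplied to the proof as constants, and the states of the
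linearization are written as small formulas. In both papers the proof is an
induction along an acyclic automaton. Inverse gates create cycles, so this
induction is not available to us, and Theorem~\ref{thm:hess} replaces it.

Linearization of rational expressions is classical \cite{Coh95,CR99,HW15}. So is
the qualitative link between rational identities and the inversion principle,
which ring theorists call weak finiteness \cite{Coh06}. Our contribution is in
Steps 3 and 4, which keep all formulas of polynomial size.

The algebra behind Theorem~\ref{thm:first} is due to Cohn, Gerasimov and
Malcolmson, and we quote it in Section~\ref{sec:lower}. The balancing argument
adapts those of Brent \cite{Bre74} and of Hrube\v s and Wigderson \cite{HW15}.
What we add is the use of these rings as models for proofs with small formulas.
Reutenauer \cite{Reu96} and \cite{HW15} bound the inversion height and formula
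size of \emph{functions}, whereas our bound concerns proofs. In the commutative
setting, the inversion and rank principles have been studied in restricted
systems, such as polynomial calculus and sum-of-squares \cite{GGRT26,KY26}. Those
results are incomparable with ours.

\section{Preliminaries}

We write $F-G$ for $F+(-1)\cdot G$. An element of $\F$ counts as one symbol. In
statements about running time, elements of $\Q$ are written in binary.

\subsection{The proof systems}\label{sec:systems}

The \emph{algebra axioms} are the following equations, for formulas $F,G,H$ and
$\alpha\in\F$, together with all true equations $\alpha+\beta=\gamma$ and
$\alpha\cdot\beta=\gamma$ between elements of $\F$:
\begin{gather*}
F+G=G+F,\qquad (F+G)+H=F+(G+H),\qquad F+0=F,\\
(FG)H=F(GH),\qquad F(G+H)=FG+FH,\qquad (G+H)F=GF+HF,\\
F\cdot1=F,\qquad F\cdot0=0,\qquad \alpha F=F\alpha.
\end{gather*}

\begin{definition}[The system $\Eq$]
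Lines are equations between defined formulas. The axioms are $F=F$, the algebra
axioms, and
\[
 F\cdot F^{-1}=1,\qquad F^{-1}\cdot F=1\qquad\text{whenever $F^{-1}$ is defined.}
\]
The rules are symmetry, transitivity, and the two rules that derive $F+G=F'+G'$
and $FG=F'G'$ from $F=F'$ and $G=G'$.
\end{definition}

Every line of an $\Eq$ proof is a rational identity. The requirement that
formulas be defined is the same as in \cite{HT15}. Over $\Q$ and over a fixed
finite field it can be checked in polynomial time \cite{HW15,IQS18}.

\begin{definition}[The systems $\SF$ and $\eSF$]
Lines of $\SF$ are propositional formulas whose atoms are equations between
arbitrary rational formulas. The system has the rules of a fixed Frege system,
and the following axioms:
\begin{enumerate}
\item reflexivity, symmetry and transitivity of equality, and its congruence
axioms for $+$, $\times$ and $(\cdot)^{-1}$;
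\item the algebra axioms, $0\ne1$, and $0^{-1}=0$;
\item the \emph{inverse axioms}
$\;F\ne0\to(F\cdot F^{-1}=1\wedge F^{-1}\cdot F=1)$.
\end{enumerate}
In $\eSF$ one may also introduce a line $z=F$, where the variable $z$ does not
occur in $F$, in earlier lines, or in the conclusion.
\end{definition}

In all three systems, the \emph{size} of a proof is its total number of symbols.

\subsection{Matrices inside proofs}

Sums and products of matrices of formulas are formed entrywise in the usual way.
An equation between matrices stands for the equations between their entries, or
for their conjunction in $\SF$. A \emph{pencil} is a matrix
$M=M_0+\sum_i x_iM_i$, where the $M_i$ are matrices over $\F$.

\begin{fact}\label{fact:routine}
For matrices with at most $m$ rows and columns and entries of size at most $t$,
the following have derivations of size $(mt)^{O(1)}$:
\begin{enumerate}
\item the laws of matrix addition and multiplication, including block
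multiplication;
\item $A+B=A'+B'$ and $AB=A'B'$, from $A=A'$ and $B=B'$;
\item any true equation whose sides are products of a bounded number of matrices
over $\F$ and at most one pencil.
\end{enumerate}
\end{fact}

Indeed, in each entry one expands a bounded number of nested sums and reorders
the terms. In the third case one also collects the coefficient of each variable.
We call a derivation \emph{routine} if it consists of a bounded number of such
steps and of inverse axioms.

\subsection{Pencils and shrunk subspaces}

Columns over $\D$ form a right vector space, on which matrices act from the
left. Rank always means rank over $\D$. For a pencil $M$ with $r$ columns and a
subspace $U\subseteq\F^r$, put $M(U)=\sum_{i\ge0}M_iU$.

\begin{theorem}[Cohn \cite{Coh95}; see also \cite{FR04}]\label{thm:shrunk}
An $r\times r$ pencil $M$ is singular over $\D$ if and only if some subspace
$U\subseteq\F^r$ satisfies $\dim M(U)<\dim U$.
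\end{theorem}

Such a $U$ is called a \emph{shrunk subspace}. Over $\Q$ and over a fixed finite
field, one can decide whether it exists, and find a basis for it, in
deterministic polynomial time \cite{IQS18}.

\section{The inversion principle separates formulas from circuits}
\label{sec:lower}

We now prove Theorem~\ref{thm:first}.

\subsection{The lower bound}

Part (i) follows from the next lemma.

\begin{lemma}\label{lem:model}
Let $m\ge n\ge2$ and $h=\lfloor n/2\rfloor-1$. There are a non-zero $\F$-algebra
$R$, an assignment of the variables in $R$, and an interpretation of
$(\cdot)^{-1}$ as a function $R\to R$ with $0^{-1}=0$, such that:
\begin{enumerate}
\item $BA=I_m$, and if $m=n$ then $AB\ne I_n$;
\item the inverse axiom holds for every formula $F$ with $|F|<2^h$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:first}(i)]
Suppose that all rational formulas in the proof have size less than $2^h$. Give
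each atom its truth value in $R$. The axioms in the first two groups are true
because $R$ is a non-zero $\F$-algebra and $(\cdot)^{-1}$ is a function. The
inverse axioms that occur are true by the lemma. Frege rules preserve truth, so
the last line is true in $R$. This contradicts item 1 of the lemma.
\end{proof}

To construct $R$ we need two results from ring theory. For $r\ge1$, an
\emph{$r$-fir} is a non-zero ring in which every right ideal generated by at
most $r$ elements is free of unique rank. An $r$-fir has no zero divisors.

\begin{theorem}[Cohn \cite{Coh66,Coh69}; see also {\cite[\S6]{Ber74}}]
\label{thm:cohn}
Let $m\ge n\ge2$. The $\F$-algebra generated by the entries of an $n\times m$
matrix $A$ and an $m\times n$ matrix $B$, with defining relations $BA=I_m$, is
an $(n-1)$-fir.
\end{theorem}

\begin{theorem}[Malcolmson \cite{Mal84}, extending Gerasimov \cite{Ger79}]
\label{thm:malc}
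Let $R$ be an $r$-fir with $r>2k$. The ring obtained from $R$ by adjoining
universal inverses to all full $k\times k$ matrices is an $(r-2k)$-fir.
\end{theorem}

A square matrix is \emph{full} if it does not factor through a free module of
smaller rank. We use only $k=1$, where the full matrices are the non-zero
elements.

\begin{proof}[Proof of Lemma \ref{lem:model}]
Let $R_0$ be the algebra of Theorem~\ref{thm:cohn}. If $m=n$, then $AB\ne I_n$
in $R_0$. To see this, take linear operators $a,b$ with $ba=1\ne ab$ on an
infinite-dimensional space, and send $A$ and $B$ to
$\mathrm{diag}(a,1,\ldots,1)$ and $\mathrm{diag}(b,1,\ldots,1)$.

For $i<h$, let $R_{i+1}$ be obtained from $R_i$ by adjoining universal inverses
to all non-zero elements. We have $n-1-2i>2$ for $i<h$. So by
Theorem~\ref{thm:malc} and induction, $R_i$ is an $(n-1-2i)$-fir for all
$i\le h$. A non-zero element of $R_i$ becomes a unit of the non-zero ring
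$R_{i+1}$, and hence the map $R_i\to R_{i+1}$ is injective. The field $\F$ stays
central, since an element that commutes with a unit commutes with its inverse.
We thus have a chain of $\F$-algebras without zero divisors,
\[
 R_0\subseteq R_1\subseteq\cdots\subseteq R_h=:R .
\]
Assign to the entries of $A,B$ the generators of $R_0$, and to other variables
$0$. Interpret $a^{-1}$ as the inverse of $a$ if $a$ is a unit of $R$, and as
$0$ otherwise. Item 1 holds because $R_0$ embeds in $R$.

For $0\le\ell<h$, call $pq^{-1}$ an \emph{$\ell$-fraction} if $p,q\in R_\ell$ and
$q\ne0$. It lies in $R_{\ell+1}$. It is either zero or a unit, and in the latter
case its inverse $qp^{-1}$ also lies in $R_{\ell+1}$. Item 2 therefore follows
from the case $\ell=h-1$ of the following claim. (For $h=0$ it is vacuous.)

\begin{claim*}
If $0\le\ell<h$ and $|F|<2^{\ell+1}$, then the value of $F$ is an
$\ell$-fraction.
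\end{claim*}

We use induction on $\ell$. If $\ell=0$, then $F$ is a leaf and its value is in
$R_0$. Let $\ell\ge1$. Follow the path from the root to a leaf that enters a
largest child at every gate. A subformula hanging off this path has size at most
$(|F|-1)/2<2^\ell$. By induction its value $a$ is an $(\ell-1)$-fraction. Thus
$a\in R_\ell$, and if $a\ne0$ then $a$ is a unit of $R_\ell$.

Now walk up the path. The value of the leaf is an $\ell$-fraction. If the
current value is the $\ell$-fraction $z=pq^{-1}$, the next value is one of
\[
 z+a=(p+aq)q^{-1},\qquad az=(ap)q^{-1},\qquad za=p(a^{-1}q)^{-1},\qquad
 z^{-1}=qp^{-1}.
\]
The third expression applies when $a\ne0$ and the fourth when $p\ne0$; otherwise
the next value is $0$. In all cases it is again an $\ell$-fraction. This proves
the claim and the lemma.
\end{proof}

\subsection{The upper bound with circuits}

This is Gaussian elimination, with the pivot selected by a formula.

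\begin{proof}[Proof of Theorem \ref{thm:first}(ii)]
Given $r\times r$ matrices of variables $A,B$, with $1\le r\le n$, we introduce
abbreviations for the entries of two $(r-1)\times(r-1)$ matrices $A_1,B_1$, and
prove in size $r^{O(1)}$ that
\begin{equation}\label{eq:step}
 BA=I\to B_1A_1=I,\qquad (BA=I\wedge A_1B_1=I)\to AB=I .
\end{equation}
Applying this for $r=n,\ldots,1$ and chaining the implications proves $\Inv_n$.

Let $a_1,\ldots,a_r$ be the first column of $A$, and put $t_i=1-a_ia_i^{-1}$.
The axioms give $t_i=1$ if $a_i=0$, and $t_i=0$ otherwise. Put
\[
 c=(0,\;t_1,\;t_1t_2,\;\ldots,\;t_1\cdots t_{r-1}),\qquad
 p=a_1+\sum_{i\ge2}t_1\cdots t_{i-1}a_i,\qquad a'=(a_2,\ldots,a_r)^T,
\]
and, with $e_1$ the first unit column,
\[
 G=\begin{pmatrix}p^{-1}&0\\-a'p^{-1}&I\end{pmatrix}(I+e_1c),\qquad
 G'=(I-e_1c)\begin{pmatrix}p&0\\a'&I\end{pmatrix}.
\]
Let $A_1$ and $B_1$ abbreviate the lower right blocks of $GA$ and $BG'$.

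Reason under the assumption $BA=I$. Some $a_i$ is non-zero. In each of the $r$
cases for the least such $i$ we have $p=a_i$, and so $p\ne0$. Routine steps now
give $GG'=G'G=I$, show that the first column of $GA$ is $e_1$, and give
$(BG')(GA)=I$. The first column of the last equation says that the first column
of $BG'$ is $e_1$. Hence
\[
 GA=\begin{pmatrix}1&\alpha\\0&A_1\end{pmatrix},\qquad
 BG'=\begin{pmatrix}1&\beta\\0&B_1\end{pmatrix},\qquad
 \alpha+\beta A_1=0,\qquad B_1A_1=I
\]
for some rows of formulas $\alpha,\beta$. If also $A_1B_1=I$, then
$\alpha B_1+\beta=0$. Thus $(GA)(BG')=I$, and so $AB=I$. This proves
\eqref{eq:step}.

For $\Rank_{m,n}$, assume $BA=I_m$. Let $A'$ consist of the first $n$ columns of
$A$, and $B'$ of the first $n$ rows of $B$. Then $B'A'=I$, and $\Inv_n$ gives
$A'B'=I$. Row $n+1$ of $B$, call it $b$, satisfies $bA'=0$. So $b=bA'B'=0$,
which contradicts $(BA)_{n+1,n+1}=1$.
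\end{proof}

\section{Rational identities have polynomial-size formula proofs}

An identity $F=G$ follows from $F-G=0$ by the algebra axioms. It therefore
suffices to prove the following.

\begin{theorem}[Restatement of Theorem \ref{thm:second}]\label{thm:zero}
If $F$ is a defined formula of size $s$ with $\wh F=0$, then $F=0$ has an $\Eq$
proof of size $s^{O(1)}$. Over $\Q$ and over a fixed finite field, the proof can
be found in deterministic polynomial time.
\end{theorem}

Sections~\ref{sec:lin}--\ref{sec:reduce} reduce this to Theorem~\ref{thm:hess},
which is proved in Sections~\ref{sec:hess} and~\ref{sec:fact}. Let $\rho$ be the
root of $F$, and let $F_g$ be the subformula at a node $g$.

\subsection{Linearizing a formula inside the proof system}\label{sec:lin}

Give each node $g$ two unknowns $u_g,v_g$, with the intended relation
$v_g=F_gu_g$. We identify each unknown with the corresponding unit row of length
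$2s$, so that linear forms are rows. Each node has the following forms.
\begin{center}
\begin{tabular}{llll}
node $g$&$\alpha_g$&$\beta_g$&$\gamma_g$\\ \hline
leaf labelled $a$&$v_g-au_g$&&\\
$h+h'$&$u_h-u_g$&$u_{h'}-u_g$&$v_g-v_h-v_{h'}$\\
$h\times h'$&$u_{h'}-u_g$&$u_h-v_{h'}$&$v_g-v_h$\\
$h^{-1}$&$u_h-v_g$&$v_h-u_g$&
\end{tabular}
\end{center}
A node with $j$ children has $j+1$ forms, so there are $2s-1$ in total. Let $L$
be the pencil that has them as rows, and define the $2s\times2s$ pencils
\[
 N=\begin{pmatrix}u_\rho\\L\end{pmatrix},\qquad
 M=\begin{pmatrix}v_\rho\\L\end{pmatrix}.
\]
Let $e$ be the first unit column of length $2s$.

\begin{lemma}\label{lem:lin}
There are a matrix $Y$ and a row $\lambda$ of defined formulas of size $O(s^3)$,
where the first entry of $\lambda$ is $0$, such that
\[
 YN=I\qquad\text{and}\qquad v_\rho-Fu_\rho=\lambda N
\]
have $\Eq$ proofs of size $s^{O(1)}$.
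\end{lemma}

\begin{proof}
Put $\Delta_g=v_g-F_gu_g$. According to the type of $g$, we have a routine proof
of one of the equations
\begin{align*}
\text{leaf:}\quad&\Delta_g=\alpha_g,\\
h+h':\quad&\Delta_g=\gamma_g+\Delta_h+\Delta_{h'}+F_h\alpha_g+F_{h'}\beta_g,\\
h\times h':\quad&\Delta_g=\gamma_g+\Delta_h
   +F_h(\beta_g+\Delta_{h'}+F_{h'}\alpha_g),\\
h^{-1}:\quad&\Delta_g=F_g(\beta_g-\Delta_h-F_h\alpha_g).
\end{align*}
In the last case the bracket equals $F_hv_g-u_g$, and we use the axiom
$F_h^{-1}F_h=1$.

Going from the leaves to the root, these equations define rows $\lambda_g$ and
prove $\Delta_g=\lambda_gN$. The row $\lambda_g$ is supported on the forms of
the nodes in the subtree of $g$. The supports for different children are
disjoint. So, up to sign, each non-zero entry of $\lambda_g$ is a product of at
most two subformulas of $F$ and at most one entry of the row of a child. Entry
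sizes grow by an additive $O(s)$ per level, and are thus $O(s^2)$. Take
$\lambda=\lambda_\rho$.

Next we go from the root to the leaves and prove $u_g=\mu_gN$, for suitable rows
$\mu_g$. For the root take $\mu_\rho=e^T$. For the children of $g$ use
\begin{align*}
h+h':\quad&u_h=u_g+\alpha_g,\qquad u_{h'}=u_g+\beta_g,\\
h\times h':\quad&u_{h'}=u_g+\alpha_g,\qquad
  u_h=F_{h'}(u_g+\alpha_g)+\Delta_{h'}+\beta_g,\\
h^{-1}:\quad&u_h=F_gu_g+\Delta_g+\alpha_g.
\end{align*}
The unknown $u_g$ occurs once on each right side. So the row of a child has the
form $\Phi\mu_g+\nu$, where $\Phi$ is $1$ or a subformula of $F$, and the
entries of $\nu$ have size $O(s^2)$. All entries therefore have size $O(s^3)$.
Finally, $v_g=(F_g\mu_g+\lambda_g)N$. The rows $\mu_g$ and $F_g\mu_g+\lambda_g$
form $Y$. We have used $O(s)$ routine derivations, on formulas of polynomial
size.
\end{proof}

\subsection{Subspaces of small defect}

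By Lemma~\ref{lem:lin}, $N$ is invertible over $\D$. Define the \emph{defect} of
a subspace $U\subseteq\F^{2s}$ as
\[
 \delta(U)=\dim N(U)-\dim U .
\]
By Theorem~\ref{thm:shrunk} it is never negative. Since $N(U+W)=N(U)+N(W)$ and
$N(U\cap W)\subseteq N(U)\cap N(W)$, the defect is submodular. In particular,
\begin{equation}\label{eq:submod}
 \delta(U\cap W)\le\delta(U)+\delta(W)-\delta(U+W)\le\delta(U)+\delta(W).
\end{equation}
Put $k=2\lfloor\log_2s\rfloor+3$.

\begin{lemma}\label{lem:flag}
Every subspace $U$ with $\delta(U)=0$ has a chain of subspaces
$0=U_0\subset U_1\subset\cdots\subset U_m=U$ with $\dim U_j=j$ and
$\delta(U_j)\le k$ for all $j$.
\end{lemma}

\begin{proof}
We first construct such a chain $W_0\subset\cdots\subset W_{2s}$ for the whole
space. List the nodes of $F$ in postorder, visiting a larger child first, as in
register allocation for expressions \cite{SU70}. List the unknowns in the same
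order, two for each node. Let $W_i$ be spanned by the first $i$ coordinates.

The first $j\ge1$ nodes form a disjoint union of complete subtrees. Let
$g_1,\ldots,g_c$ be the roots of the maximal ones, in order. We claim that
$2^{c-1}\le s$. For $i<c$, the parent $p_i$ of $g_i$ is not among the first $j$
nodes, although some node after $g_i$ is. So $g_i$ is the first child of $p_i$
to be visited, and the subtree of the other child $h_i$ contains
$g_{i+1},\ldots,g_c$. We have $|F_{p_i}|>2|F_{h_i}|$ by the choice of order. If
$i+1<c$, then $g_{i+1}\ne h_i$, so $p_{i+1}$ lies in the subtree of $h_i$. The
claim follows.

The first $j$ nodes have $2j-c$ forms in total. Any other row of $N$ that
mentions one of their unknowns belongs to the parent of some $g_i$, or is the
first row when $g_i=\rho$. There are at most $3c$ such rows. Therefore
\[
 \dim N(W_{2j-1})\le\dim N(W_{2j})\le2j+2c ,
\]
and both $W_{2j-1}$ and $W_{2j}$ have defect at most $2c+1\le k$.

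Now let $\delta(U)=0$. By \eqref{eq:submod}, $\delta(U\cap W_i)\le k$ for all
$i$. The dimension of $U\cap W_i$ grows by at most one at each step, so deleting
repetitions gives the required chain.
\end{proof}

\subsection{Reduction to the Hessenberg inversion principle}\label{sec:reduce}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We first choose some matrices, reasoning outside the proof system.

Let $\xi=N^{-1}e$, a non-zero column over $\D$. Then $L\xi=0$. By
Lemma~\ref{lem:lin}, $v_\rho\xi=\wh F\,u_\rho\xi+\wh\lambda e=0$. So $M\xi=0$,
and by Theorem~\ref{thm:shrunk} there is a subspace $U$, of dimension $m\ge1$,
with $\dim M(U)\le m-1$.

Deleting the first coordinate maps both $N(U)$ and $M(U)$ onto $L(U)$, with
kernel contained in $\F e$. Hence
\[
 m-1\le\dim N(U)-1\le\dim L(U)\le\dim M(U)\le m-1 ,
\]
and equality holds throughout. It follows that
\[
 \delta(U)=0,\qquad e\in N(U),\qquad e\notin M(U).
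\]

Take the chain $(U_j)$ of Lemma~\ref{lem:flag}. Let $S$ be a $2s\times m$ matrix
over $\F$ whose first $j$ columns are a basis of $U_j$, for each $j$. Let $T$ be
a $2s\times m$ matrix over $\F$ whose columns are a basis of $N(U)$, chosen so
that each $N(U_j)$ is spanned by an initial segment of them. There is a unique
$m\times m$ pencil $A$ with $NS=TA$. It is $k$-Hessenberg, because
$\dim N(U_j)\le j+k$.

Choose a left inverse $S^+$ of $S$ over $\F$. Since $e\in N(U)$, there is a
column $\varepsilon$ over $\F$ with $T\varepsilon=e$. Since $e\notin M(U)$, some
row $(1,-\eta)$ over $\F$ annihilates $M(U)$, which means that
$v_\rho S=\eta LS$. By Fact~\ref{fact:routine}, the equations
\begin{equation}\label{eq:witness}
 NS=TA,\qquad S^+S=I,\qquad T\varepsilon=e,\qquad v_\rho S=\eta LS
\end{equation}
all have $\Eq$ proofs of size $s^{O(1)}$.

We now argue inside $\Eq$. Put $B=S^+YT$, a matrix of formulas of size
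$s^{O(1)}$. From \eqref{eq:witness} and Lemma~\ref{lem:lin} we derive
\[
 BA=S^+YTA=S^+YNS=S^+S=I .
\]
Since $2^k\le8s^2$, Theorem~\ref{thm:hess} gives a proof of $AB=I$ of size
$s^{O(1)}$. Put $w=SB\varepsilon$. Then
\[
 Nw=TAB\varepsilon=T\varepsilon=e,
\]
that is, $u_\rho w=1$ and $Lw=0$. Consequently
\[
 v_\rho w=v_\rho SB\varepsilon=\eta LSB\varepsilon=\eta Lw=0 .
\]
On the other hand, Lemma~\ref{lem:lin} gives
$v_\rho w-F\,u_\rho w=\lambda Nw=\lambda e=0$. Together these yield $F=0$.

For the algorithm, $U$ is found by \cite{IQS18}, and $S,T,A,S^+,\varepsilon,\eta$
are then found by linear algebra over $\F$. The only other choices occur in the
proof of Theorem~\ref{thm:hess}. Each of them selects a non-zero entry in a
matrix of defined formulas of polynomial size, which is done by rational
identity testing \cite{HW15,IQS18}. Arithmetic on constants other than $0$ and
$\pm1$ is needed only for \eqref{eq:witness}, so over $\Q$ all constants have
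polynomially many bits.
\end{proof}

\subsection{The Hessenberg inversion principle has short proofs}\label{sec:hess}

\begin{definition}
A \emph{factorization} of \emph{width} $r$ of an $m\times m$ matrix $E$ of
defined formulas is a rational identity $E=CD$, where $C$ and $D$ are
$m\times r$ and $r\times m$ matrices of defined formulas. Its \emph{entry size}
is the largest size of an entry of $C$ or $D$. For $r=0$ it is the equation
$E=0$.
\end{definition}

We use two lemmas, proved in the next subsection. The first reduces the width.

\begin{lemma}\label{lem:drop}
Let $E=CD$ be a factorization of width $r\ge1$ and entry size at most $\tau$.
Let $y$ be a column of defined formulas of size at most $\tau$, with
$\wh C\wh y=0$ and $\wh y\ne0$. Then a factorization of $E$ of width $r-1$ and
entry size at most $10\tau$ has a routine derivation from $E=CD$ and $Cy=0$.
\end{lemma}

The second reduces the entry size. The point is that the new entry size does not
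depend on the old one.

\begin{lemma}\label{lem:reset}
Let $E$ be an $m\times m$ matrix of defined formulas of size at most $t$, and
let $\wh E$ have rank exactly $r$. From any factorization of $E$ of width $r$
and entry size $\tau$, one can derive a factorization of width $r$ and entry
size at most $10^rt$. The derivation has size $(2^rmt(\tau+1))^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
For $0\le j\le m$, let $A_j$ consist of the first $j$ columns of $A$, and $B_j$
of the first $j$ rows of $B$. The hypotheses include $B_jA_j=I_j$. Put
$r_j=\min(j+k,m)$, and let $\Pi_j$ be the diagonal $0$-$1$ matrix that projects
onto the first $r_j$ coordinates. As $A$ is $k$-Hessenberg, $\Pi_jA_j=A_j$.
Define
\[
 P_j=I-A_jB_j,\qquad E_j=P_j\Pi_j ,
\]
where $E_j$ is written by replacing the last $m-r_j$ columns of $P_j$ by zeros.
The entries of these matrices have size at most $t'$, for some $t'=O(mt)$.

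The kernel of $\wh P_j$ is the column space of $\wh A_j$. It has dimension $j$
and lies in the image of $\Pi_j$. Therefore
\begin{equation}\label{eq:rank}
 \operatorname{rank}\wh E_j=r_j-j\le k .
\end{equation}

We derive, for $j=0,\ldots,m$ in turn, a factorization of $E_j$ of width $r_j-j$
and entry size at most $10^kt'$. For $j=m$ the width is $0$, so we obtain
$I-AB=0$, as required. For $j=0$ we have $E_0=\Pi_0$, which factors through its
first $r_0$ columns and rows.

Suppose that the factorization of $E_j$ has been derived, with $j<m$. The matrix
$P_j\Pi_{j+1}$ equals $E_j$ if $r_{j+1}=r_j$. Otherwise it has one additional
column, and we append that column and the corresponding unit row to the
factorization. In both cases we obtain a factorization
\[
 P_j\Pi_{j+1}=CD
\]
of width $r_{j+1}-j\ge1$ and entry size at most $10^kt'$.

From $B_{j+1}A_{j+1}=I$ we derive $P_{j+1}A_{j+1}=0$. In particular
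$P_{j+1}A_j=0$, and hence $P_{j+1}P_j=P_{j+1}$. This gives
\begin{equation}\label{eq:next}
 E_{j+1}=P_{j+1}P_j\Pi_{j+1}=(P_{j+1}C)\,D .
\end{equation}
Let $a$ be column $j+1$ of $A$, and put $y=Da$. Since $\Pi_{j+1}a=a$, we derive
\[
 (P_{j+1}C)\,y=E_{j+1}a=P_{j+1}a=0 .
\]
Moreover $\wh y\ne0$. Indeed, $\wh B\wh A=I$ implies $\wh B_j\wh a=0$ and
$\wh a\ne0$, so that $\wh C\wh y=\wh P_j\wh a=\wh a\ne0$.

Lemma~\ref{lem:drop} now turns \eqref{eq:next} into a factorization of $E_{j+1}$
of width $r_{j+1}-(j+1)$ and entry size $O(10^kmt')$. By \eqref{eq:rank} this
width is the rank of $\wh E_{j+1}$, and is at most $k$. So Lemma~\ref{lem:reset}
brings the entry size back to at most $10^kt'$.

Each of the $m$ stages consists of routine derivations on formulas of size
$O(10^kmt')$ and one application of Lemma~\ref{lem:reset}. The total size is
$(2^kmt)^{O(1)}$.
\end{proof}

\subsection{Shortening factorizations}\label{sec:fact}

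It remains to prove the two lemmas. Every new entry below has the form
$a-bc^{-1}d$ with $\wh c\ne0$. If $a,b,c,d$ are defined and have size at most
$\tau$, this formula is defined and has size at most $4\tau+6\le10\tau$.

\begin{proof}[Proof of Lemma \ref{lem:drop}]
Choose $i$ with $\wh y_i\ne0$. Let $d$ be row $i$ of $D$, and put
$\widetilde D=D-y\,y_i^{-1}d$. From $Cy=0$ we derive $C\widetilde D=CD=E$. From
the axiom $y_iy_i^{-1}=1$ we derive that row $i$ of $\widetilde D$ is zero.
Delete this row, and column $i$ of $C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reset}]
Perform $r$ steps of Gaussian elimination on $E^{(0)}=E$. At step $\ell$, for
$0\le\ell<r$, the value of $E^{(\ell)}$ has rank $r-\ell>0$. Choose an entry
$\pi_\ell$ with non-zero value, say in position $(i,j)$. Let $c_\ell$ be column
$j$ of $E^{(\ell)}$ multiplied on the right by $\pi_\ell^{-1}$, let $d_\ell$ be
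row $i$, and put
\[
 E^{(\ell+1)}=E^{(\ell)}-c_\ell d_\ell .
\]
This lowers the rank by exactly one. The entries of $E^{(\ell)}$ have size at
most $10^\ell t$, so those of $c_\ell$ and $d_\ell$ have size at most $10^rt$.
Once $E^{(r)}=0$ is derived, we get
\[
 E=\sum_{\ell<r}c_\ell d_\ell ,
\]
which is the required factorization.

To derive $E^{(r)}=0$, we carry the given factorization through the elimination.
Put $\sigma=\max(t,\tau)$. Suppose that we have derived $E^{(\ell)}=CD$, of
width $r-\ell>0$ and entry size at most $10^\ell\sigma$. This is given for
$\ell=0$. Let $b$ be row $i$ of $C$, and let $y$ be column $j$ of $D$. Then
$bD=d_\ell$ is part of the factorization. So for $\widetilde C=C-c_\ell b$ we
derive
\[
 E^{(\ell+1)}=\widetilde CD .
\]
By the axiom $\pi_\ell^{-1}\pi_\ell=1$, column $j$ of $E^{(\ell+1)}$ is provably
zero, that is, $\widetilde Cy=0$. Also $\wh y\ne0$, because
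$\wh b\,\wh y=\wh\pi_\ell\ne0$.

The construction of Lemma~\ref{lem:drop} now gives a factorization of
$E^{(\ell+1)}$ of width $r-\ell-1$. Each of its entries has the form
$a-bc^{-1}d$ in entries of $E^{(\ell)}$, $C$ and $D$, so its entry size is at
most $10^{\ell+1}\sigma$. After $r$ steps the width is $0$, and we have
$E^{(r)}=0$. The whole derivation consists of $O(r+1)$ routine derivations on
formulas of size at most $10^r\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:hess}, and with it that of
Theorem~\ref{thm:second}.

\subsection{Conclusions}

Over skew fields, formula proofs of the inversion principle are exponentially
long, while formula proofs of rational identities are always short. The two
results fit together because an identity of size $s$ needs the principle only
for $O(\log s)$-Hessenberg matrices.

Neither argument extends to commutative multiplication. The upper bound rests on
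Theorem~\ref{thm:shrunk}, and pencils that are singular over commuting variables
need not have a shrunk subspace. The lower bound rests on a ring in which the
inversion principle fails, and no commutative ring has this property. In
particular, we obtain no lower bound for Frege. It would be interesting to know
how many instances of commutativity a proof of $\Inv_n$ with polynomial-size
formulas must use.

We also leave open whether identities between non-commutative \emph{circuits}
have polynomial-size proofs. Unfolding a circuit gives an exponentially large
pencil, so our method does not apply to them.

\end{document}
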